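\documentclass[twocolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Persistence of the metal-insulator transition at finite temperatures
in a two-dimensional disordered model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The resistivity $\rho$ of a two-dimensional network of spin or valley
polarized puddles with random contact energies is studied rigorously. The
model has a zero-temperature metal-insulator transition at the concentration
$n=1/2$. For every temperature $T>0$ and every strength of the disorder,
$\rho(T,n)$ is proved to be finite and continuous in $n$ but, for almost all
values of the local conductivities, not analytic at exactly this
concentration. If metal and barriers have reciprocal conductivities, the
isotherms meet there at $\mathrm{h}/\mathrm{e}^2$, within explicit narrow
bounds. Thus the scenario which M\"obius inferred from experimental data is
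realized with short-range interactions and quenched disorder. The exponent
of the singularity is not determined.
\end{abstract}

\maketitle

Three decades after the MOSFET experiments by Kravchenko et al.,\cite{Krav}
there is still no agreement on whether the apparent metal-insulator transition
(MIT) in two-dimensional (2D) electron systems is a quantum phase transition
or a crossover. For recent accounts from either side see
Refs.\ \onlinecite{KPS} and \onlinecite{DasSarma}. In both pictures, the
resistivity $\rho$ is normally taken to be a smooth function of the carrier
concentration $n$ as soon as the temperature $T$ is positive.

M\"obius questioned this assumption.\cite{Moeb02} In data on a Si MOSFET
\cite{Krav} and on an AlAs quantum well,\cite{Papa} he noticed an offset of
the isotherms near their intersection, and he suggested that the MIT survives
at finite $T$. Later he found a similar structure in data on a Si quantum
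well \cite{Lai} and argued from a scaling ansatz that it is a root-like
singularity.\cite{Moeb08} His hypothesis combines four properties: The
isotherms are singular, they are nevertheless continuous, the singularity
stays at the concentration of the $T=0$ transition, and the resistivity there
is close to $\mathrm{h}/\mathrm{e}^2$. To my knowledge, no disordered 2D model
has been shown to have these properties.

The available theory rather speaks against them. In percolation descriptions
of the MIT,\cite{HeXie,Meir} the barriers conduct at $T>0$, and the
conductivity of a mixture of two conducting phases with independently placed
inclusions is analytic in the concentration.\cite{DG} A first-order
transition between the phases is rounded by disorder in 2D.\cite{AW} The
finite-$T$ transition of Basko et al.\cite{BAA} requires isolation from
phonons and has $\rho=\infty$ on one side. Closest to the present work are
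approximate theories of resistive anomalies at magnetic
transitions \cite{FL,Timm} and simulations of resistor networks on Ising and
Potts clusters.\cite{Sim}

Here I give a model for which all four properties can be proved. It uses
the puddle geometry of Meir,\cite{Meir} with two familiar additions: Connected
puddles share a polarization, and carriers of different polarization conduct
in parallel, as in Mott's two-current model.\cite{Mott}

Each site $i$ of the square lattice carries a puddle with polarization
$s_i\in\{1,\dots,q\}$, where $q\ge2$. Each bond $b=\langle ij\rangle$ is a
contact which is empty (closed, $\omega_b=0$) or filled (open, $\omega_b=1$).
It can be filled only if $s_i=s_j$. With $k_{\rm B}=1$, the allowed
configurations have the Gibbs weight
\begin{equation}
\exp\Big[-\sum_b(\epsilon_b-\mu)\,\omega_b/T\Big].
\label{gibbs}
\end{equation}
The quenched energies $\epsilon_b$ are independent centered Gaussians with
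standard deviation $\Delta>0$. The concentration $n$ is the mean of
$\omega_b$. The constraint hides no infinite coupling: Summation over
$\omega$ gives a random-bond Potts ferromagnet with the finite couplings
$T\ln(1+\exp[(\mu-\epsilon_b)/T])$, of which (\ref{gibbs}) is the
Edwards-Sokal form.\cite{ES} I take the thermodynamic limit with $s=1$ on the
boundary. Then infinite clusters of open bonds have $s=1$, and finite clusters
have independent, uniformly distributed polarizations. Other values of the
boundary polarization lead to the same $\rho$.

Transport is Ohmic and fast compared with changes of $(\omega,s)$. Tile the
plane with squares of side $1/2$ centered at the sites, at the midpoints of
the bonds, and at the centers of the plaquettes. Squares of sites and of open
bonds are metallic and have the polarization of their cluster. All others are
barriers. For carriers of species $\alpha\in\{1,\dots,q\}$, the local
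conductivity $a_\alpha(\mathbf r)$ equals $G_+$ in metal with $s=\alpha$,
$G_-$ in all other metal, and $G_0$ in the barriers. The positive numbers
$G=(G_+,G_-,G_0)$ may depend on $T$ in any way, but not on $n$. With
$\sigma_\alpha$ denoting the macroscopic conductivity of the medium
$a_\alpha$,
\begin{equation}
1/\rho=S(G,n)=\sum_\alpha\sigma_\alpha=\sigma_1+(q-1)\sigma_2 .
\end{equation}
Write $G^{-1}=(1/G_+,1/G_-,1/G_0)$ and
\[
G_{\rm ar}=\frac{G_++(q-1)G_-}{q},\quad
\frac1{G_{\rm ha}}=\frac{G_+^{-1}+(q-1)G_-^{-1}}{q}.
\]

\medskip
\textit{Theorem.} Let $q\ge2$, $\Delta>0$, and $T>0$.

(i) The concentration increases continuously and strictly from 0 to 1 as a
function of $\mu$. For every $G$, the resistivity is finite, positive, and
continuous in $n\in(0,1)$.

(ii) If $G_+\ne G_-$, then $\sigma_1=\sigma_2$ for $n\le1/2$, whereas
$\sigma_1\ne\sigma_2$ for $n>1/2$.

(iii) For Lebesgue-almost every $G$, the resistivity is not a real analytic
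function of $n$ at $n=1/2$. For every $G$ with $G_+\neq G_-$, this is true
for at least one of the triples $G$ and $G^{-1}$.

(iv) At $n=1/2$,
\[
q\sqrt{G_{\rm ha}G_0}\le1/\rho\le q\sqrt{G_{\rm ar}G_0}.
\]

(v) If $T\ln q\le\Delta|n-1/2|$, then $\rho\ge c/G_0$ for $n<1/2$, and
$\rho\le1/(c\,G_{\rm ha})$ for $n>1/2$. Here $c>0$ depends only on $n$ and
$q$.
\medskip

To compare with the experiments, let metal and barriers be reciprocal,
\begin{equation}
G_\pm=\frac{\mathrm e^2}{q\mathrm h}\,\gamma_\pm\exp[t(T)],\quad
G_0=\frac{\mathrm e^2}{q\mathrm h}\exp[-t(T)],
\label{recip}
\end{equation}
with $t(T)\to\infty$ as $T\to0$. This choice mimics the observed reflection
symmetry between both sides of the MIT.\cite{Simonian} By (v), $\rho$
diverges for $n<1/2$ and vanishes for $n>1/2$ as $T\to0$. Hence, by (i), any
fixed isotherm is intersected arbitrarily close to $n=1/2$ by all isotherms of
sufficiently low $T$. By (iv), the resistivity at $n=1/2$ is nearly constant.
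For $q=2$ and $\gamma_\pm=1\pm0.2$, for example, it lies between $1$ and
$1.021\,\mathrm h/\mathrm e^2$ at all $T$. Since $S$ is homogeneous in $G$,
part (iii) holds at each $T$ for almost all $(\gamma_+,\gamma_-)$. The
exceptional null set may depend on $T$, but a single null set serves for any
countable dense set of temperatures.

The proof starts with the equilibrium state. Put
\[
v_b=\exp[(\mu-\epsilon_b)/T]=\sqrt q\,\exp(y_b).
\]
The $y_b$ are independent Gaussians with variance $\Delta^2/T^2$ and mean
$\eta=\mu/T-\frac12\ln q$. Summation over $s$ yields the random-cluster
measure $\phi(\omega)\propto q^{k(\omega)}\prod_bv_b^{\omega_b}$, where $k$
counts the clusters. Superscripts 1 and 0 indicate wired and free boundary
conditions, and $\mathbb E$ is the disorder average.

I use the following standard facts.\cite{Grimmett} These measures have the
domain Markov property. They are positively associated, also after
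conditioning on any set of bonds, and they increase stochastically with $y$,
with the conditioning bonds, and with the wiring of the boundary. Given all
other bonds, $b$ is open with probability $v_b/(q+v_b)$ or $v_b/(1+v_b)$, so
that
\begin{equation}
\mathrm{Var}_\phi\,\omega_b\ge w(y_b)=\frac{v_b}{(q+v_b)(1+v_b)} .
\label{var}
\end{equation}
Planar duality replaces $y$ by $-y$ and exchanges wired and free; thus
$\eta=0$ is the self-dual point of Kinzel and Domany.\cite{KD} The
infinite-volume measures $\mathbb E\phi^1$ and $\mathbb E\phi^0$ have the
lattice symmetries, and they are positively associated and mixing.\cite{CS}

The first lemma is the rounding effect of Aizenman and Wehr;\cite{AW} see
also Ref.\ \onlinecite{SuSun}. I include a short proof by a Gaussian shift,
in the manner of Ref.\ \onlinecite{AP}.

\medskip
\textit{Lemma 1.} For every $\eta$, $\phi^1=\phi^0$ almost surely. Local
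probabilities under $P_\eta=\mathbb E\phi^1$ are continuous in $\eta$, and
the dual of $P_\eta$ is $P_{-\eta}$. The function $n(\eta)$ increases
strictly from 0 to 1, and $n(-\eta)=1-n(\eta)$.

\textit{Proof.} Let $d_b=\phi^1(\omega_b)-\phi^0(\omega_b)\ge0$ and
$\bar d=\mathbb E d_b$. Let $\Lambda$ be the set of bonds of a square of side
$L$, so that $|\Lambda|\ge2L^2$. Add $\tau$ to all $y_b$ in $\Lambda$, and let
$D(\tau)$ be the logarithm of the ratio of the wired and free partition
functions of $\Lambda$. Then $-4L\ln q\le D\le0$. By monotonicity in the
boundary conditions, $D'(\tau)\ge\sum_{b\in\Lambda}d_b$, evaluated for the
shifted $y$.

Without the shift, $|\Lambda|^{-1}\sum d_b\to\bar d$ in mean square by the
ergodic theorem. For $0\le\tau\le K/L$, the density of the shifted Gaussian
law with respect to the original one has the second moment
$\exp(|\Lambda|\tau^2T^2/\Delta^2)$, which is bounded in $L$. By the Schwarz
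inequality, $\mathbb ED'(\tau)\ge2L^2(\bar d-o(1))$ uniformly in this
interval. Integration gives $2K\bar d\le4\ln q$ for every $K$. Hence
$\bar d=0$, and ordered measures with equal marginals coincide.

The $P_\eta$ probability of a local increasing event is therefore both a
decreasing and an increasing limit of continuous functions of $\eta$, so it is
continuous. In finite volume, $\mathrm d\phi(\omega_b)/\mathrm d\eta$ is a
sum of nonnegative covariances and is at least $w(y_b)$. This gives strict
monotonicity. The limits of $n$ follow from the conditional probabilities
above, and the symmetry from duality. $\square$
\medskip

In particular, $n=1/2$ corresponds to $\eta=0$ at every $T$. Chayes and
Shtengel proved that the order parameter vanishes there, but they could not
exclude that this point lies inside a critical phase.\cite{CS} I need the
order to set in immediately above it. The argument adapts that of Beffara and
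Duminil-Copin for the pure model \cite{BDC} and rests on two theorems.

(A) Let an event in $[0,1]^m$ have the Lebesgue measure $F$. Then some
coordinate has influence at least $cF(1-F)m^{-1}\ln m$, with an absolute
$c>0$.\cite{BKKKL} The influence is the probability that the indicator of the
event is not constant along that coordinate.

(B) For each aspect ratio there is an increasing homeomorphism $\psi$ of
$[0,1]$ with the following property. If a positively associated bond measure
with the symmetries of $\mathbb Z^2$ crosses a rectangle in the short
direction with probability $p$, it does so in the long direction with
probability at least $\psi(p)$.\cite{KST}

Put $B_k=[-4^k,4^k]^2$. By a $k$-circuit I mean an open circuit in
$B_{k+1}\setminus B_k$ surrounding $B_k$.

\medskip
\textit{Lemma 2.} For $\eta\le0$, there is almost surely no infinite cluster.
For $\eta>0$, there is exactly one, and the probability that it contains a
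$k$-circuit tends to 1 as $k\to\infty$.

\textit{Proof.} Since $P_0$ is self-dual, squares are crossed with
probability at least $1/2$. By (B) and positive association, each $B_k$ is
surrounded by a dual circuit with probability at least $c>0$. Thus an infinite
cluster exists with probability at most $1-c$, and so with probability 0 by
ergodicity. Monotonicity covers $\eta<0$.

For the second claim it suffices to treat $0<\eta\le1$. Let $\ell=4^k$ with
$k\ge1$, and consider the torus of side $N=64\ell$. Let $A$ be the event that
some translate of $[0,32\ell]\times[0,\ell/2]$ is crossed horizontally, and
let $F(\eta)=\mathbb E\phi(A)$. By Euler's formula, the dual of a torus
measure has density at most $q^2$ with respect to the torus measure with
fields $-y$. At $\eta=0$, squares are therefore crossed with averaged
probability at least $1/(1+q^2)$. The averaged torus measure is positively
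associated by Harris' inequality. Applying (B) to its periodic extension gives
$F(0)\ge c>0$, uniformly in $k$.

Now define
\[
J_b=\phi(A|\omega_b=1)-\phi(A|\omega_b=0),
\]
which does not depend on $y_b$. Order the bonds, and generate $\omega$ from
independent uniform variables $U_b$: Bond $b$ is open if $U_b$ exceeds its
conditional probability of being closed, given the earlier bonds. Then
$\omega$ is an increasing function of the $4N^2$ independent variables
$(y,U)$. The influence of $y_b$ on $A$ is $\mathbb EJ_b$, because the limits
$y_b\to\pm\infty$ amount to conditioning on $\omega_b$.

The influence of $U_b$ is at most $\mathbb EJ_b$, as in
Ref.\ \onlinecite{GG}. Indeed, fix $y$, and let $f_j$ be the probability of
$A$ given the earlier bonds and $\omega_b=j$. Let $\phi_j$ denote the law of
the earlier bonds given $\omega_b=j$. Both $f_j$ are increasing, and $\phi_1$
dominates $\phi_0$. Hence
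\[
J_b=\phi_1(f_1)-\phi_0(f_0)\ge\phi_j(f_1-f_0),\quad j=0,1 .
\]
So $J_b\ge\phi(f_1-f_0)$, which is the influence of $U_b$ at fixed $y$.

By (A), $\max_b\mathbb EJ_b\ge cF(1-F)N^{-2}\ln N$. By translation
invariance, the maximum is attained at $N^2$ bonds or more. With (\ref{var}),
\begin{align*}
F'&=\sum_b\mathbb E[J_b\,\mathrm{Var}_\phi\,\omega_b]
\ge\sum_b\mathbb Ew(y_b)\,\mathbb EJ_b\\
&\ge cF(1-F)\ln N
\end{align*}
on $[0,1]$, where $c$ now depends on $q$ and $\Delta/T$. Thus
$1-F(\eta)\le CN^{-c\eta}$. The event $A$ implies a horizontal crossing of one
of 512 fixed translates of $[0,16\ell]\times[0,\ell]$. By positive
association, each of them is therefore crossed with probability at least
$1-(1-F)^{1/512}$.

Let $E_k$ be the event that a $k$-circuit is connected to $\partial B_{k+2}$.
It is implied by lengthwise crossings of $[0,16\ell]\times[0,\ell]$, of
$[-8\ell,8\ell]\times[2\ell,3\ell]$, and of the three rotations of the latter
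rectangle. The wired measure on $B_{k+2}$ dominates the torus measure, so
\begin{equation}
1-\mathbb E\phi^1_{B_{k+2}}(E_k)\le C\,4^{-c\eta k}.
\label{Ek}
\end{equation}

Finally, take the wired measure on $B_{K+2}$ at fixed $y$. For $j\le K$, let
$H_j$ be the event that a $j$-circuit is connected to $\partial B_{K+2}$. On
$H_{j+1}$, condition on the outermost $(j+1)$-circuit and on all bonds outside
it. Its interior is then wired, and the measure there dominates
$\phi^1_{B_{j+2}}$. Consequently $H_{j+1}\setminus H_j$ has probability at
most $1-\phi^1_{B_{j+2}}(E_j)$. Moreover, $H_K=E_K$. Sum over $j\ge k$,
average over $y$, use (\ref{Ek}), and let $K\to\infty$. It follows that a
$k$-circuit is connected to infinity with probability at least
$1-C'4^{-c\eta k}$. Almost surely there are infinitely many such circuits.
Every infinite cluster meets all large ones, so that the infinite cluster is
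unique. $\square$
\medskip

I turn to transport. Each $a_\alpha$ is a translation covariant function of
$\omega$ and of independent labels on the sites. Hence it is stationary under
lattice translations and ergodic. Its law is invariant under rotation by
$90^\circ$. For such a medium $a$, bounded away from 0 and $\infty$, the
macroscopic conductivity is a nonrandom scalar given by \cite{JKO}
\begin{equation}
\sigma[a]=\min_u\langle a|\nabla u|^2\rangle
=\inf_L\frac1{L^2}\Big\langle\min_{u_L}\int_{[0,L]^2}
a|\nabla u_L|^2\Big\rangle .
\label{hom}
\end{equation}
Here $\langle\cdot\rangle$ averages over configurations and over a unit cell.
The potential $u$ has a stationary gradient with mean $(1,0)$, whereas
$u_L=x$ on the boundary of the square. Up to a constant, $u-x=o(L)$ in the
root mean square over $[0,L]^2$. In addition, the Keller-Dykhne
relation \cite{Keller,JKO} holds,
\begin{equation}
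\sigma[a]\,\sigma[1/a]=1 .
\label{kd}
\end{equation}

\textit{Proof of (i).} By Lemma 1, only the continuity of $\rho$ remains to be
shown. The law of $s$ in a box $B$ is determined by the connections of the
sites of $B$ with each other and with infinity. Replace infinity by the
boundary of a larger box $B'$. This changes nothing if $B$ is not connected to
$\partial B'$, or if the infinite cluster contains a circuit in $B'$
surrounding $B$. For large $B'$, the first event (if $\eta\le0$) or the second
(if $\eta>0$) has probability close to 1. By the lemmas and by monotonicity,
this holds uniformly in a neighborhood of $\eta$. Thus all local probabilities
of $(\omega,s)$ are continuous in $n$. By the last expression in (\ref{hom}),
$\sigma[a_\alpha]$ and $\sigma[1/a_\alpha]$ are infima of continuous
functions, and so upper semicontinuous. Their product is 1, so both are
continuous. $\square$

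\textit{Proof of (ii).} For $n\le1/2$, all $a_\alpha$ have the same law. For
$n>1/2$, the law of $a_2$ is that of the medium which equals $G_-$ on the
infinite metallic region and $a_1$ elsewhere. Call the larger of this medium
and $a_1$ by $a_>$, and the smaller by $a_<$. Let $u$ be the minimizer for
$a_>$, and let $\chi$ be the indicator of the infinite region. Then
\[
\sigma[a_>]\ge\sigma[a_<]+|G_+-G_-|\,\langle\chi|\nabla u|^2\rangle .
\]
If the last term vanished, $u$ would be constant on this connected region. By
ergodicity, however, the region fills a positive fraction of both the left and
the right third of a large square. This contradicts $u-x=o(L)$. $\square$

Part (ii) shows that at least one of $\sigma_1$ and $\sigma_2$ is singular. It
does not yet show that the measured resistivity is, because the singularities
could cancel in the sum. The key to excluding this is the following
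consequence of (\ref{kd}):
\begin{equation}
S(G,n)\,S(G^{-1},n)=q^2+(q-1)\frac{(\sigma_1-\sigma_2)^2}{\sigma_1\sigma_2}.
\label{prod}
\end{equation}

\textit{Proof of (iii).} Let $G_+\ne G_-$. By (ii), the product (\ref{prod})
equals $q^2$ for $n\le1/2$ and exceeds $q^2$ for $n>1/2$. Its two factors
cannot both be analytic at $1/2$, which is the second claim.

For the first claim, suppose that $S(G,\cdot)$ is analytic at $1/2$ for a set
of $G$ which is not a null set. I show, by a separate analyticity argument of
the Bernstein-Siciak type,\cite{Siciak} that it is then analytic at $1/2$ for
every $G$. This contradicts the second claim.

The function $S$ extends holomorphically in $G$ to the domain $\Omega$ in
which all three conductivities have positive real part.\cite{GP} The
Lax-Milgram estimate bounds it there by $q\max|G|^2/\min\mathrm{Re}\,G$,
uniformly in $n$. By (i) and Vitali's theorem, the extension is continuous in
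$n$.

For integers $m\ge3$, let $X_m$ be the set of positive $G$ for which
$S(G,\cdot)$ extends holomorphically to $|n-1/2|<1/m$ with modulus at most
$m$. These sets are closed by Montel's theorem. By assumption, one of them has
positive measure. For this $m$, consider the Chebyshev coefficients
\[
c_k(G)=\frac2\pi\int_0^\pi
S\Big(G,\frac12+\frac{\cos\vartheta}{4m}\Big)\cos k\vartheta\,
\mathrm d\vartheta .
\]
They are holomorphic in $\Omega$ and locally bounded, uniformly in $k$. For
$G\in X_m$, the function $S(G,\frac12+(z+z^{-1})/8m)$ is holomorphic and
bounded by $m$ for $1/4\le|z|\le4$. Therefore $|c_k(G)|\le2m\,4^{-k}$.

Now fix any positive triple $G^*$. Integration in polar coordinates around
$G^*$ shows that some real line $G^*+\zeta\mathbf u$ meets $X_m$ for all
$\zeta$ in a compact set $Y$ of positive length. Choose a rectangle $Q$ in the
complex $\zeta$ plane which contains $0$ and $Y$ and whose closure is mapped
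into $\Omega$. On $Q$, $|c_k|\le C$. The two-constants
theorem \cite{Ransford} gives
\[
|c_k(G^*)|\le C^{1-\kappa}(2m\,4^{-k})^\kappa .
\]
Here $\kappa$ is the harmonic measure of $Y$ in $Q\setminus Y$ seen from 0,
with $\kappa=1$ if $0\in Y$. It is positive since $Y$ has positive length. The
continuous function $S(G^*,\cdot)$ thus has exponentially decaying Chebyshev
coefficients, and it is analytic at $1/2$. $\square$

\textit{Proof of (iv).} Let $\Sigma(g,g_0;n)$ be the conductivity of the
binary medium with $g$ in all metal and $g_0$ in the barriers. Exchanging
metal and barriers gives the medium of the dual configuration, shifted by
$(1/2,1/2)$. Lemma 1 and (\ref{kd}) yield
\begin{equation}
\Sigma(g,g_0;n)\,\Sigma(g,g_0;1-n)=gg_0 .
\label{refl}
\end{equation}
By (\ref{hom}), $\sum_\alpha\sigma[a_\alpha]\le\sigma[\sum_\alpha a_\alpha]$,
that is, $S\le q\Sigma(G_{\rm ar},G_0;n)$. Apply this bound to $G^{-1}$, and
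use (\ref{kd}) and (\ref{prod}). The result is
\begin{equation}
q\Sigma(G_{\rm ha},G_0;n)\le S(G,n)\le q\Sigma(G_{\rm ar},G_0;n).
\label{sand}
\end{equation}
At $n=1/2$, (\ref{refl}) gives $\Sigma=\sqrt{gg_0}$. $\square$

\textit{Proof of (v).} The measure $P_\eta$ lies stochastically between
independent bond percolation with the densities
$p_-=\mathbb E[v_b/(q+v_b)]$ and $p_+=\mathbb E[v_b/(1+v_b)]$. The two
integrands are Fermi functions displaced by $T\ln q$. Thus
\begin{equation}
p_-\le n\le p_+,\quad p_+-p_-\le\frac{T\ln q}{\sqrt{2\pi}\,\Delta}.
\label{bern}
\end{equation}
For $n<1/2$, the assumption on $T$ gives $p_+\le(n+1/2)/2<1/2$. The cluster
diameter then has a second moment bounded in terms of $n$
alone.\cite{Kesten}

On each site square, let $u$ be the mean abscissa of the sites of its cluster.
Interpolate linearly over bond squares and bilinearly over plaquette squares.
Then $u-x$ is stationary and square integrable, and $\nabla u=0$ in the metal.
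In the barriers, $|\nabla u|$ is at most a constant times one plus the
diameters of the adjacent clusters. Hence $\Sigma(g,g_0;n)\le C(n)g_0$ for all
$g$. For $n>1/2$, (\ref{refl}) gives $\Sigma(g,g_0;n)\ge g/C(1-n)$. Insertion
into (\ref{sand}) completes the proof. $\square$

\medskip
The origin of the anomaly can be displayed at weak contrast. Let $q=2$ and
$G_\pm=G_0(1+\delta\pm\lambda)$. Up to terms of third order, any isotropic 2D
medium obeys \cite{Milton}
$\sigma[a]=\langle a\rangle-(\langle a^2\rangle-\langle a\rangle^2)/
2\langle a\rangle$. The metal covers the area fraction $f=1/4+n/2$; let
$M=\langle\chi\rangle$ be the fraction covered by its infinite part. Summation
over both species gives
\begin{align}
\frac1{2G_0\rho}={}&1+\delta f-\frac{\delta^2}2f(1-f)-\frac{\lambda^2}2f
\nonumber\\
&+\frac{\lambda^2}2M^2+O\big((|\delta|+|\lambda|)^3\big),
\end{align}
uniformly in $n$ and $T$. To this order, only the term with $M^2$ is singular.
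It vanishes for $n\le1/2$ and grows above. By (\ref{bern}),
$M\ge\frac14\theta(n-T/2\Delta)$, where $\theta$ is the percolation
probability of independent bonds. For $\delta>0$, this term steepens the
isotherm. For $\delta<0$, where the polarized regions are the poorer
conductors, it counteracts the regular variation and displaces one branch
against the other. The latter is the sign of the offset described in
Ref.\ \onlinecite{Moeb02}.

The limits of the result should be stated as well. It concerns a model with
incoherent transport, a discrete polarization, and no long-range Coulomb
forces, and it does not prove that the measured offsets have this origin. The
value $\mathrm h/\mathrm e^2$ enters through the normalization in
(\ref{recip}). The independence of the critical concentration from $T$ relies
on the self-duality of the lattice and on the symmetry of the disorder. I have
not determined whether the singularity is root-like, as proposed in
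Ref.\ \onlinecite{Moeb08}, nor proved that the isotherms are analytic
elsewhere. The polarization itself is indispensable: For $q=1$, the averaged
bonds are independent, and $\rho$ is analytic in $n$.\cite{DG}

Concluding, a sharp but continuous transition at finite $T$, located at the
concentration of the $T=0$ MIT and at the intersection of the isotherms,
exists in a 2D system with quenched disorder. Random contact energies of any
strength remove jumps, but they do not remove this singularity. In the model,
it coincides with the onset of a spontaneous spin or valley polarization of
the current, which offers an experimental test of the mechanism.

\end{document}
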